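# Temporal Network Creation Games: A Short Proof of the Lower Bound for Global Edge-Buying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many networks are built by independent parties, and their links operate only at fixed times. Bilò et al. (2024) model this by a game in which $n$ selfish agents buy edges anywhere in a temporal host graph in order to reach $k$ terminals. They prove that the Price of Anarchy for Nash Equilibria is in $\Omega(\sqrt{k})$. Their proof analyzes a ring-shaped graph for special values of $n=k$, and then transfers the equilibrium to other parameters by a graph product and a node insertion lemma.

We give a short, self-contained proof that needs no transfer step. A network in which all terminals are reachable can be turned into an equilibrium whenever each edge is needed by its own agent–terminal pair. One explicit graph, consisting of paths and stars, has this property for all large $k$ and all $n\ge k$. It uses a single label per edge.

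## 1 Introduction

Flights, deliveries and meetings all follow timetables, so a chain of connections is useful only if its links come in the right order. Such networks are rarely planned centrally. Since the Network Creation Game of Fabrikant et al. [7], a standard way to measure the resulting inefficiency has been to compare the worst equilibrium with the best possible network.

Bilò, Cohen, Friedrich, Gawendowicz, Klodt, Lenzner and Skretas brought this question to temporal graphs [3]. In [4] they added terminals and allowed agents to buy non-incident edges, which they call the *global setting*. Their central lower bound says that the Price of Anarchy in this setting is in $\Omega(\sqrt k)$. They also prove an $\mathcal O(\sqrt k)$ upper bound for agents restricted to incident edges, so the extra freedom does not help in the worst case.

This paper gives a simpler proof of the lower bound. We first recall the model.

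### 1.1 Model and Notation

**Temporal Graphs.** A *simple temporal graph* $G$ is an undirected graph in which every edge has one integer label. Only the order of the labels matters, and we start them at $0$. A path or walk is *temporal* if its labels are non-decreasing. A node $u$ *reaches* $v$ if there is a temporal path, or equivalently a temporal walk, from $u$ to $v$. We write $R_G(u)$ for the set of nodes that $u$ reaches, including $u$ itself.

**Game-Theoretic Model.** A *host graph* $H$ is a complete temporal graph on a set $V$ of $n$ agents, together with a set $T\subseteq V$ of $k$ *terminals*. Each agent $v$ buys an arbitrary set $S_v$ of edges of $H$. The profile $\mathbf s=(S_v)_{v\in V}$ creates the graph $G(\mathbf s)$ of all bought edges, and $v$ pays
$$|S_v|+C\cdot|T\setminus R_{G(\mathbf s)}(v)|,$$
where $C>1$ is a constant. The profile is a *Nash Equilibrium (NE)* if no agent can lower its cost by changing its own set.

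The *social cost* is the sum of the agents' costs. The *Price of Anarchy* $\mathsf{PoA}^{\mathsf{gl}}_{\mathsf{NE}}(n,k)$ is the largest ratio between the social cost of an NE and the minimum social cost on the same host graph, taken over all host graphs with $n$ nodes and $k$ terminals.

### 1.2 Our Contribution

We prove that $\mathsf{PoA}^{\mathsf{gl}}_{\mathsf{NE}}(n,k)\ge\sqrt k/4$ for all $n\ge k\ge576$. Table 1 compares the two proofs.

| Step | Proof in [4] | This paper |
|---|---|---|
| Dense part | ring of bags, with labels given by parity and modular differences | edge-disjoint paths, one label each |
| Edges are needed | unique paths around the ring, shown to partition its edges | a temporal path that starts at time $\ge i$ and ends at time $\le i$ uses only label $i$ |
| Stability | proved for the ring, for the product, and for two kinds of inserted node | one counting argument |
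| All $n\ge k$ | product theorem, scaling corollary, insertion lemma | choice of three parameters |

*Table 1: The ingredients of the two proofs.*

In Section 2 we reduce the game to a matching condition between edges and agent–terminal pairs. In Section 3 we build a dense graph that meets it. The main new idea is to let many agents share the cost of one very long path. The paths can then grow with $n$, which removes the need for a product. No result of [4] is used.

**Simple Host Graphs.** The general model of [4] permits several labels per edge. Our host graphs are simple, so the bound holds in both the single-label and the multi-label model, as it does in [4].

### 1.3 Related Work

The closest work is [4], from which we keep two ideas. The first is to give all unused host edges a common largest label, so that buying one of them gains at most one node. The second is to make a path the only access to a whole group of terminals joined by late edges.

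The dense part of our graph comes from Axiotis and Fotakis [1]. They used edge-disjoint Hamiltonian paths with one label each to obtain minimal temporally connected graphs with $\Omega(n^2)$ edges, answering a question of Kempe, Kleinberg and Kumar [9]. The paths are Walecki's classical zigzags. In [4], the graphs of [1] are used only for Greedy Equilibria, where an agent may change just one edge.

We replace the remaining part of the construction in [1] by two-edge paths with an early and a late label. Such one-way links are a known device, found in the semaphore construction of [2, 6]. A grid of early trees and late stars, similar to the one our links form, is used by Gawendowicz et al. [8] for a lower bound tending to $2$ in a game where agents choose the labels. Bui-Xuan et al. [5] study another temporal formation game. We know of no other proof of the $\Omega(\sqrt k)$ bound.

## 2 Equilibria

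This section contains the only game-theoretic argument we need.

**Definition 1 (witness).** Let $G$ be a simple temporal graph with node set $V$ and terminal set $T$. A pair $(v,t)\in V\times T$ is a *witness* for an edge $e$ if $v$ does not reach $t$ in $G-e$.

If different edges have different witnesses, we can charge each edge to the agent in its witness.

**Lemma 2.** *Suppose that every node of $G$ reaches every terminal, and that the edges $e$ of $G$ have pairwise distinct witnesses $(v_e,t_e)$. Let $H$ be the host graph obtained by adding all missing edges with a label $L$ that exceeds every label of $G$. Then the strategies $S_v=\{e\mid v_e=v\}$ form an NE on $H$ with social cost $|E_G|$.*

*Proof.* The profile creates $G$, and each agent $v$ pays $|S_v|$. Suppose that $v$ drops a set $D\subseteq S_v$ of $d$ edges and buys $a$ additional edges. The terminals $t_e$ with $e\in D$ are distinct, and none of them lies in $R=R_{G-D}(v)$.

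The new network is $G-D$ together with at most $a$ edges of label $L$. These edges come last on any temporal path. Hence every node outside $R$ that $v$ now reaches is joined to $R$ by a path of such edges, and there are at most $a$ such nodes. So $v$ misses at least $d-a$ terminals, and its cost changes by at least
$$a-d+C\cdot\max\{d-a,0\}\ge0.\qquad\square$$

## 3 Efficiency of Equilibria

We now turn to the lower bound.

**Theorem 3.** *For all $n\ge k\ge576$ we have $\mathsf{PoA}^{\mathsf{gl}}_{\mathsf{NE}}(n,k)\ge\sqrt k/4$, even on simple host graphs. In particular, $\mathsf{PoA}^{\mathsf{gl}}_{\mathsf{NE}}(n,k)\in\Omega(\sqrt k)$.*

The idea is to run $p$ edge-disjoint paths through the same $\Theta(n)$ nodes. Each path is the only route from $\Theta(n/p)$ agents to $p$ terminals. This gives it $\Theta(n)$ witnesses, enough for all of its edges. About $p^2$ terminals are needed in total, so $p$ can be of order $\sqrt k$.

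**Definition 4 (relay graph).** Let $p\ge2$, $m\ge2p$ and $\ell\ge0$ be integers. The *relay graph* $G(p,m,\ell)$ consists of *hubs* $z_0,\dots,z_p$, a *core* $\mathbb Z_m$, and the following parts (see Figure 1).

1. For $1\le i\le p$, a path $P_i$ whose edges all have label $i$. It starts at $z_i$, visits the core nodes given by the first $m$ terms of $i,\ i+1,\ i-1,\ i+2,\ i-2,\dots$, and ends at $z_{i-1}$.
2. For $0\le i,j\le p$ with $j\notin\{i,i-1\}$, a *relay* node $x_{ij}$, joined to $z_i$ with label $0$ and to $z_j$ with label $p+1$.
3. For $1\le i\le p$, a set of $\ell$ *leaves*, each joined to $z_i$ with label $0$.

```
z_i ──i── (all m core nodes, label i) ──i── z_{i-1}

z_i ──0── x_ij ──(p+1)── z_j        for j ≠ i, i-1

z_i ──0── leaf
```

*Figure 1: The three parts of a relay graph. No relay leads from $z_i$ to $z_{i-1}$.*

There are $p+1$ hubs, $p^2$ relays, $p\ell$ leaves and $m$ core nodes. Each $P_i$ visits every core node exactly once, because its $m$ terms form an interval of integers.

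The paths are edge-disjoint, so the graph is simple. Indeed, consecutive core nodes of $P_i$ sum to $2i$ or $2i+1$, and the numbers $2,\dots,2p+1$ are distinct modulo $m$. A hub $z_i$ that lies on two paths has the core neighbors $i$ and $i+1-\lfloor m/2\rfloor$, which differ since $m\ge4$.

The next two lemmas verify the two hypotheses of Lemma 2.

**Lemma 5.** *In a relay graph, every node reaches every node that is not a leaf.*

*Proof.* A core node shares some path $P_i$ with any hub and with any other core node, and this path is temporal in both directions. The hub $z_i$ reaches another hub $z_j$ along $P_i$ if $j=i-1$, and through $x_{ij}$ otherwise. So all hubs and core nodes reach each other.

Every relay or leaf can start a walk by moving to a hub with the smallest label $0$. Every relay can be entered from a hub at the end of a walk with the largest label $p+1$. $\square$

**Lemma 6.** *If all hubs and relays are terminals and $m+1\le p(p+\ell)$, then the edges of $G(p,m,\ell)$ have pairwise distinct witnesses.*

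*Proof.* The edges of label $0$ form disjoint stars centered at the hubs, and so do the edges of label $p+1$. Let $A_i$ be the node set of the label-$0$ star at $z_i$, and let $B_i$ be that of the label-$(p+1)$ star at $z_i$.

*Star edges are witnessed by their own endpoints.* If we delete an edge $\{x,z_i\}$ of label $0$, then $x$ is isolated or can move only within some $B_j$ with $j\ne i$. So $(x,z_i)$ is a witness. If we delete the edge $\{x_{ij},z_j\}$ of label $p+1$, then $x_{ij}$ can be entered only with label $0$, and hence is reached only from $A_i$. So $(z_j,x_{ij})$ is a witness.

*Every pair $(v,t)\in A_i\times B_{i-1}$ witnesses every edge of $P_i$.* A temporal path from $v$ to $t$ has three consecutive parts, some of which may be empty: a part with label $0$ inside $A_i$, a middle part with labels in $\{1,\dots,p\}$, and a part with label $p+1$ inside $B_{i-1}$. As there is no relay $x_{i,i-1}$, the sets $A_i$ and $B_{i-1}$ are disjoint, so the middle part is non-empty. It must run from $z_i$ to $z_{i-1}$, since relays and leaves have no edges with such labels.

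Among these labels, only $i$ and $i+1$ can occur at $z_i$, and only $i-1$ and $i$ can occur at $z_{i-1}$. The middle part therefore starts with a label at least $i$ and ends with a label at most $i$. So all of its labels are $i$, and it equals $P_i$.

For $1\le i\le p$ we have $|A_i|=p+\ell$ and $|B_{i-1}|=p$. We can thus give the $m+1$ edges of $P_i$ distinct witnesses from $A_i\times B_{i-1}$. Different paths receive different witnesses because the sets $A_i$ are disjoint. The two nodes of such a witness are non-adjacent, since every temporal path from the first to the second contains $P_i$. Hence these witnesses also differ from those of the star edges. $\square$

It remains to choose the parameters.

*Proof of Theorem 3.* Let
$$p=\left\lceil\tfrac34\sqrt k\right\rceil,\qquad \ell=\left\lfloor\frac{n-k}{2p}\right\rfloor,\qquad m=n-(p^2+p+1)-p\ell .$$
Write $k=576u^2$ with $u\ge1$. Then $18u\le p\le19u$, which gives
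$$p(p-1)\ge306u^2\ge\frac k2\qquad\text{and}\qquad p^2+p+1\le381u^2\le\frac{2k}3 .$$
It follows that $m\ge n-\frac{2k}3-\frac{n-k}2\ge\frac n3\ge2p$, so $G=G(p,m,\ell)$ is defined and has $n$ nodes.

The graph has at most $k$ hubs and relays in total, and at most $n-k$ leaves. We can therefore choose exactly $k$ terminals that include all hubs and relays and no leaf. Moreover,
$$p(p+\ell)\ge p(p-1)+\frac{n-k}{2}\ge\frac n2,\qquad\text{so}\qquad m+1\le n-p(p+\ell)\le p(p+\ell).$$

Complete $G$ to a host graph with the label $L=p+2$. By Lemmas 5, 6 and 2, this host graph has an NE of social cost
$$|E_G|\ge pm\ge\frac{n\sqrt k}4 .$$

On the other hand, edges of label $L$ join the relay $x_{01}$ to all other nodes except $z_0$ and $z_1$, and they join these two hubs to $z_2$. These edges form a spanning tree with a single label, in which all nodes reach each other. The minimum social cost is thus at most $n-1$, and the ratio is at least $\sqrt k/4$. $\square$

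The threshold on $k$ affects only the constant. For $k<576$ and $n\ge2$, Lemma 2 applied to a single-label star centered at a terminal gives an NE, so the Price of Anarchy is at least $1>\sqrt k/24$.

## 4 Conclusion and Outlook

We proved the $\Omega(\sqrt k)$ lower bound of Bilò et al. with one counting lemma and one graph. Since agents share the paths, the same construction covers $k=n$ as well as arbitrarily large $n$.

We have not addressed the gap between this bound and the upper bound of $k$ from [4]. Lemma 2 applies to any graph with distinct witnesses, so it suggests a purely combinatorial approach to that gap. How many edges can a temporal graph have if all $n$ nodes reach all $k$ terminals and every edge has its own witness?

## References

[1] K. Axiotis and D. Fotakis. On the Size and the Approximability of Minimum Temporally Connected Subgraphs. ICALP 2016. arXiv:1602.06411.

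[2] S. Bhadra and A. Ferreira. Complexity of Connected Components in Evolving Graphs and the Computation of Multicast Trees in Dynamic Networks. ADHOC-NOW 2003.

[3] D. Bilò, S. Cohen, T. Friedrich, H. Gawendowicz, N. Klodt, P. Lenzner and G. Skretas. Temporal Network Creation Games. IJCAI 2023, 2511–2519.

[4] D. Bilò, S. Cohen, T. Friedrich, H. Gawendowicz, N. Klodt, P. Lenzner and G. Skretas. Temporal Network Creation Games: The Impact of Non-Locality and Terminals. arXiv:2411.03973, 2024.

[5] B.-M. Bui-Xuan, N.-M. Nguyen, M. Setbel, S. Tixeuil and Y. Yamauchi. The Price of Universal Temporal Reachability. arXiv:2603.15176, 2026.

[6] A. Casteigts, T. Corsini and W. Sarkar. Simple, Strict, Proper, Happy: A Study of Reachability in Temporal Graphs. Theoretical Computer Science, 2024.

[7] A. Fabrikant, A. Luthra, E. Maneva, C. H. Papadimitriou and S. Shenker. On a Network Creation Game. PODC 2003.

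[8] H. Gawendowicz, N. Klodt, A. Morgensterns and G. Skretas. Temporal Network Creation Games: The Impact of Flexible Labels. arXiv:2603.06406, 2026.

[9] D. Kempe, J. Kleinberg and A. Kumar. Connectivity and Inference Problems for Temporal Networks. Journal of Computer and System Sciences 64, 2002.
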